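\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\kInt}{\mathrm{kInt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\tp}{\mathrm{tp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of residue field domination]{A Short Proof of Residue Field Domination in Real Closed Valued Fields}
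\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ealy, Haskell and Ma\v{r}\'{i}kov\'{a} showed that, in a real closed valued field, a type over a maximal model is dominated over its value group by the sorts internal to the residue field. We derive this from one computation with leading terms, without changing the valuation. The same computation gives domination by the value group and residue field. Weak o-minimality then carries both results to arbitrary imaginaries, without prime resolutions or any description of the geometric sorts.
\end{abstract}
\maketitle

\section{Introduction}

Haskell, Hrushovski and Macpherson proved that in an algebraically closed valued field, a type over a maximal model is stably dominated over its value group \cite[Chapter~12]{HHM}. Ealy, Haskell and Ma\v{r}\'{i}kov\'{a} \cite{EHM} found the analogue for real closed valued fields. Both proofs first treat two fields whose value groups are independent. They reduce the general case to this one by composing places to obtain a finer valuation. That valuation need not be convex, so in \cite{EHM} the ordering has to be recovered by a further argument. The geometric sorts are then reached through prime resolutions, built from opaque quotients of triangular matrix groups. The results have since been extended to henselian fields. The refined valuation reappears in the work of Vicar\'{i}a \cite{V}, and the resolutions in that of Ealy, Haskell and Simon \cite{EHS}.

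Our aim is a proof that needs neither construction. We obtain the following statements, whose terms are explained below. Numbers in references to \cite{EHM} are those of the arXiv version of February 2017.

\begin{enumerate}[1)]
\item Over a maximal base, one isomorphism theorem holds regardless of how the two value groups meet (Theorem~\ref{amalgam}).
\item The domination theorems for fields, \cite[Theorems 2.5 and 2.9, Corollaries 2.6, 2.10 and 2.11]{EHM}, are instances of it (Theorem~\ref{fields} and Corollary~\ref{dom-fields}).
\item Domination in the geometric sorts, \cite[Theorem 4.6]{EHM}, follows from it as well, for any set of imaginaries over a maximal real closed base (Corollary~\ref{dom-sorted}). The condition that the base be real closed is tacit in \cite[Theorem 4.6]{EHM} and cannot be dropped (Example~\ref{example}).
\end{enumerate}

For 1) and 2), the only result about real closed valued fields that we use is quantifier elimination. In particular we do not need stable embeddedness, orthogonality or the Wilkie inequality. For 3) we add the description of the definable subsets of the field and of the value group in one variable.

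Several ingredients are borrowed. Separated bases go back to Baur \cite{B}, and their role in domination is brought out in \cite{HHM,EHS,CHY}; see also \cite{HM} for the reduction of types to leading terms. Treating leading terms as a graded ring is standard in valuation theory \cite{T,TW}. The device of finding a sign by factoring out a product $\ell m$ comes from the proof of \cite[Theorem 2.5]{EHM}, where it is credited to Scanlon. Resolutions with invariant types are used in \cite{HR,RV} to eliminate imaginaries. The simplification here comes from using linear disjointness of graded rings as the only independence hypothesis. It covers both domination theorems, and it passes from a set of imaginaries to any invariant resolution, however much the value group and residue field grow.

\medskip
Let $\R$ be a monster model of the theory of real closed fields with a proper convex valuation ring $\V$. We write $v$, $\Gamma$, $\res$ and $k$ for the valuation, value group, residue map and residue field. Subfields of $\R$ and parameter sets are small, $\dcl$ and $\acl$ are computed in $\R^{\eq}$, and ``fix'' means fix pointwise. A \emph{unit} is an element of value $0$.

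\begin{fact}\label{rcvf}\leavevmode
\begin{enumerate}[i)]
\item \cite{CD} An isomorphism between subfields of $\R$ which preserves the ordering and the valuation ring extends to an automorphism of $\R$.
\item \cite{D} A definable subset of $\R$ is a finite union of convex sets.
\item \cite[Theorem B]{vdD} A definable subset of $\Gamma$ is a finite union of points and intervals.
\end{enumerate}
\end{fact}

We also need some field theory. In characteristic $0$, an extension $E/K$ is regular when $K$ is algebraically closed in $E$. Linear disjointness is symmetric and implies algebraic independence. We apply these notions to subrings of a domain by passing to fraction fields.

\begin{fact}\label{lang}\cite[VIII, \S\S3--4]{L}
Let $E$ and $F$ be extensions of $K$ inside a common field.
\begin{enumerate}[i)]
\item If $E/K$ is regular and $E$, $F$ are algebraically independent over $K$, then they are linearly disjoint over $K$, and $EF/F$ is regular.
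\item Let $E'\supseteq E$. If $E$, $F$ are linearly disjoint over $K$, and $E'$, $EF$ are linearly disjoint over $E$, then $E'$, $F$ are linearly disjoint over $K$.
\end{enumerate}
\end{fact}

The domain we have in mind is the graded ring
\[
 G=\bigoplus_{\gamma\in\Gamma}G_\gamma,\qquad G_\gamma=\{x: v(x)\ge\gamma\}/\{x: v(x)>\gamma\}.
\]
For $x\ne0$, the \emph{leading term} $\rv(x)$ is the class of $x$ in $G_{v(x)}$. The nonzero homogeneous elements of $G$ form the usual multiplicative group $\RV$, and $G_0=k$. Since $\Gamma$ is ordered, $G$ has no zero divisors. Automorphisms of $\R$ act on the ring $G$. If $x_1,\dots,x_n\in\R^\times$ and $\gamma=\min_i v(x_i)$, then
\begin{equation}\label{cancel}
 v\Big(\sum_i x_i\Big)>\gamma\iff\sum_{v(x_i)=\gamma}\rv(x_i)=0 .
\end{equation}

By a \emph{substructure} we mean either a subfield of $\R$ or a definably closed subset of $\R^{\eq}$. For a subfield $A$, let $k_A$, $\Gamma_A$ and $\RV^A$ be its residue field, value group and group of leading terms. For a definably closed $A$, let them be the intersections of $A$ with $k$, $\Gamma$ and $\RV$. In both cases the sums of elements of $\RV^A$ form a graded subring $\gr(A)$ of $G$. Its nonzero homogeneous elements are those of $\RV^A$, and its part of degree $0$ is $k_A$.

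For a subgroup $\Delta$ of $\Gamma$, put $\RV_\Delta=\{r\in\RV:v(r)\in\Delta\}$ and $\RV^A_\Delta=\RV^A\cap\RV_\Delta$. The $k$-internal part of $A$ considered in \cite{EHM} is
\[
 \kInt^A_\Delta=\acl(\dcl(A)\cap\RV_\Delta)\supseteq \RV^A_\Delta .
\]
Independence in \cite{EHM} is \th-independence. We only use it for subsets $X$, $Y$ of $\RV_\Delta$ and over a base $C\Delta$. There it says that every finite tuple from $X$ which is $\acl$-independent over $C\Delta$ stays so over $C\Delta Y$.

\begin{definition}\label{domination}
Let $A$ be a substructure containing a subfield $C$.
\begin{enumerate}[i)]
\item $\tp(A/C)$ is \emph{dominated by the value group and residue field} if $\tp(A/Ck_B\Gamma_B)\vdash\tp(A/B)$ for all $B\supseteq C$ such that $k_A$, $k_B$ are algebraically independent over $k_C$ and $\Gamma_A\cap\Gamma_B\subseteq\bQ\Gamma_C$.
\item $\tp(A/C)$ is \emph{dominated by the $k$-internal sorts over the value group} if $\tp(A/C\Gamma_A\kInt^B_{\Gamma_A})\vdash\tp(A/B)$ for all $B\supseteq C$ such that $\Gamma_A\subseteq\Gamma_B$ and $\kInt^A_{\Gamma_A}$ is independent from $\kInt^B_{\Gamma_A}$ over $C\Gamma_A$.
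\end{enumerate}
\end{definition}

As in the proofs in \cite{EHM}, we let $B$ range over subfields. Section~\ref{both}, on which nothing else depends, shows that $B$ may be any substructure.

The first step is to turn independence into algebra in $G$.

\begin{lemma}\label{acl}
Let $C$ be a subfield, $X\subseteq\RV$, $Z\subseteq\Gamma$ and $r\in\RV$. Then $r\in\acl(CXZ)$ if and only if $r$ is algebraic over the ring $\gr(C)[X]$.
\end{lemma}

\begin{proof}
An element algebraic over $\gr(C)[X]$ has finitely many conjugates over $CX$, which gives one direction. Suppose that $r$ is transcendental over $\gr(C)[X]$. By the direction just proved we may shrink $X$ to a transcendence basis, so that $X\cup\{r\}$ is algebraically independent over $\gr(C)$. Comparing degrees shows that this independence survives if we add to $X$ an element whose value is outside the $\bQ$-span of $\Gamma_C\cup v(X)\cup\{v(r)\}$. So we may also assume that $Z$ lies in this span.

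Lift $r$ to $a\in\R$ and $X$ to a tuple $b$ from $\R$. Let $u$ be a unit with residue $1+\epsilon$, where $\epsilon>0$ is below every positive element of $k_{C(a,b)}$. If $P$ is a nonzero polynomial over $C$, then by \eqref{cancel} the value of $P(a,b)$ is the least value of its terms. Grouping the terms by their degree $j$ in $a$ therefore gives
\[
 \frac{P(ua,b)}{P(a,b)}=\sum_j w_ju^j,\qquad w_j\in\V\cap C(a,b),\quad \sum_jw_j=1 .
\]
The residue of this sum lies in $1+\epsilon\, k_{C(a,b)}[\epsilon]$, so it is positive. Thus $P(ua,b)$ and $P(a,b)$ have the same sign and value. By Fact~\ref{rcvf}~i), some automorphism fixes $Cb$ and sends $a$ to $ua$. It fixes $X$ and $v(r)$, hence $Z$, and it sends $r$ to $(1+\epsilon)r$. There are infinitely many choices of $\epsilon$, so $r\notin\acl(CXZ)$.
\end{proof}

\begin{proposition}\label{disjoint}
Let $A$ and $B$ be substructures containing a subfield $C$. Then $\gr(A)$ and $\gr(B)$ are linearly disjoint over $\gr(C)$ if the pair $(A,B)$ satisfies either of the following.
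\begin{enumerate}
\item[\textup{(H1)}] $\Gamma_A\cap\Gamma_B=\Gamma_C$, and $k_A$, $k_B$ are linearly disjoint over $k_C$.
\item[\textup{(H2)}] $k_A/k_C$ is regular, $\Gamma_A/\Gamma_C$ is torsion free, and $\RV^A$ is independent from $\RV^B_{\Gamma_A}$ over $C\Gamma_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not. As $\RV^A$ spans $\gr(A)$, there are $x_1,\dots,x_n\in\RV^A$, linearly independent over $\gr(C)$, and a nontrivial relation $\sum x_iy_i=0$ with $y_i\in\gr(B)$. Take a homogeneous component, discard zero terms and divide by $x_1y_1$. We then have $y_i\in\RV^B$ and $v(y_i)=-v(x_i)\in\Gamma_A\cap\Gamma_B$ for all $i$.

Under (H1), we can move a factor from $\RV^C$ between $x_i$ and $y_i$ to get $x_i\in k_A$ and $y_i\in k_B$. This contradicts the linear disjointness of $k_A$ and $k_B$.

Under (H2), Lemma~\ref{acl} shows that $\gr(A)$ and $\gr(C)[y_1,\dots,y_n]$ are algebraically independent over $\gr(C)$. So Fact~\ref{lang}~i) gives a contradiction once we know that $\gr(A)$ is regular over $\gr(C)$. Let $K$ be the fraction field of $\gr(C)$. The nonzero homogeneous components of $\gr(C)$ are lines over $k_C$, so $k_A$ and $K$ are linearly disjoint over $k_C$. Hence $Kk_A/K$ is regular. The values of finitely many given elements of $\RV^A$ generate a free abelian group modulo $\Gamma_C$. Choose $d_1,\dots,d_s\in\RV^A$ whose values form a basis of it. Then the given elements lie in $Kk_A(d_1,\dots,d_s)$. Distinct monomials in the $d_j$ have values in distinct cosets of $\Gamma_C$, so this field is purely transcendental over $Kk_A$. It is therefore regular over $K$, as required.
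\end{proof}

\section{Isomorphism theorems}

From now on $C$ is a \emph{maximal} subfield of $\R$, that is, one with no proper immediate extension. Equivalently, every chain of closed balls of $C$ has a common point \cite[Theorem 4]{K}. Maximality enters only through the classical lemma below (see \cite{B} and \cite[Proposition 12.1]{HHM}), whose proof we recall.

\begin{definition}
Elements $m_1,\dots,m_n\in\R^\times$ are \emph{separated} over a subfield $L$ if $v(\sum\ell_im_i)=\min_i v(\ell_im_i)$ for all $\ell_i\in L$. By \eqref{cancel}, this says that $\rv(m_1),\dots,\rv(m_n)$ are linearly independent over $\gr(L)$.
\end{definition}

\begin{lemma}\label{basis}
Every finite-dimensional $C$-subspace of $\R$ has a basis which is separated over $C$.
\end{lemma}

\begin{proof}
Suppose that $W$ has a separated basis and $x\notin W$. The sets
\[
 \{w'\in W: v(x-w')\ge v(x-w)\}=\{w'\in W:v(w'-w)\ge v(x-w)\},
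\]
for $w\in W$, form a chain. In the coordinates given by the basis, each is a product of sets $\{c\in C:v(c-c_0)\ge\gamma\}$ with $c_0\in C$ and $\gamma\in\Gamma$. A chain of sets of this last kind has a common point, because a closed ball of $C$ lies between any two distinct members. Hence some $w_0\in W$ maximizes $v(x-w_0)$. For $m=x-w_0$ we get $v(m+w)=\min\{v(m),v(w)\}$ for all $w\in W$. So adding $m$ gives a separated basis of $W+Cx$.
\end{proof}

All the domination statements will come from the next theorem.

\begin{theorem}\label{amalgam}
Let $L,M\supseteq C$ be subfields with $\gr(L)$ and $\gr(M)$ linearly disjoint over $\gr(C)$. Let $\tau$ be an automorphism of $\R$ fixing $C$ such that, for all $m\in M^\times$,
\begin{enumerate}[a)]
\item $v(m)$ and $v(\tau m)$ compare in the same way with each element of $\Gamma_L$;
\item if $v(m)\in\Gamma_L$, then $\rv(\tau m)=\rv(m)$.
\end{enumerate}
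Then some automorphism of $\R$ fixes $L$ and agrees with $\tau$ on $M$. Moreover $\Gamma_{LM}=\Gamma_L+\Gamma_M$, and $k_{LM}$ is generated by the residues of the units $\ell m$ with $\ell\in L$, $m\in M$.
\end{theorem}

\begin{proof}
Define ring homomorphisms $f,g\colon L\otimes_CM\to\R$ by $f(\ell\otimes m)=\ell m$ and $g(\ell\otimes m)=\ell\tau(m)$. By Lemma~\ref{basis}, a nonzero $x\in L\otimes_CM$ can be written as $\sum\ell_i\otimes m_i$ with all $\ell_i\neq0$ and the $m_i$ separated over $C$. By linear disjointness, the $m_i$ are separated over $L$. Factor out a term $\ell\otimes m$ of this sum with $v(\ell m)$ least:
\[
 x=(\ell\otimes m)\,y,\qquad y=\sum\ell_i'\otimes m_i',\qquad v(\ell_i'm_i')\ge0 .
\]
Then $f(y)$ is a unit, by separatedness. For each $i$ we have
\[
 \res(\ell_i'\tau(m_i'))=\res(\ell_i'm_i').
\]
Indeed, if $v(m_i')>-v(\ell_i')$ then both sides are $0$ by a), and if $v(m_i')=-v(\ell_i')$ then b) applies. Summing over $i$, we obtain
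\begin{equation}\label{factor}
 f(x)=\ell m\,f(y),\qquad g(x)=\ell\tau(m)\,g(y),\qquad \res f(y)=\res\, g(y)\ne0 .
\end{equation}
So $f(x)$ and $g(x)$ are nonzero and have the same sign. Thus $gf^{-1}$ extends to an isomorphism of ordered fields $LM\to L\tau(M)$, which fixes $L$ and agrees with $\tau$ on $M$. Taking quotients in \eqref{factor}, every nonzero element of $LM$ has the form $\ell mu$ and is sent to $\ell\tau(m)u'$, where $u$ and $u'$ are units. By a), the isomorphism preserves the valuation ring, so Fact~\ref{rcvf}~i) applies. The value group and residue field of $LM$ are read off from the same quotients.
\end{proof}

Part i) of the following is \cite[Theorem 2.5]{EHM}. Part ii) contains \cite[Theorem 2.9 and Corollary 2.11]{EHM}. Note that the first two conditions in (H2) are automatic when $C$ is real closed, since $k_C$ is then algebraically closed in $k$ and $\Gamma_C$ is divisible.

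\begin{theorem}\label{fields}
Let $L,M\supseteq C$ be subfields and let $\sigma$, $\sigma'$ be automorphisms of $\R$.
\begin{enumerate}[i)]
\item Suppose that $(L,M)$ satisfies \textup{(H1)}, and that $\sigma$, $\sigma'$ both fix $Ck_M\Gamma_M$ or both fix $Ck_L\Gamma_L$. Then some automorphism agrees with $\sigma$ on $L$ and with $\sigma'$ on $M$. Also $\Gamma_{LM}=\Gamma_L+\Gamma_M$ and $k_{LM}=k_Lk_M$.
\item Suppose that $(L,M)$ satisfies \textup{(H2)}, and that $\sigma$ fixes $C\Gamma_L\RV^M_{\Gamma_L}$. Then some automorphism agrees with $\sigma$ on $L$ and fixes $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{disjoint} gives linear disjointness. In i) we may assume by symmetry that $Ck_M\Gamma_M$ is fixed. Then $\tau=\sigma^{-1}\sigma'$ satisfies a) because it fixes $\Gamma_M$, and b) because $\RV^M_{\Gamma_L}=\RV^C\cdot k_M^\times$. This equality also puts the residue of each unit $\ell m$ in $k_Lk_M$. In ii), $\tau=\sigma^{-1}$ satisfies a) because it fixes $\Gamma_L$, and b) by assumption. In both cases, if $\theta$ is the automorphism given by Theorem~\ref{amalgam}, then $\sigma\theta$ is as required.
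\end{proof}

In terms of types, this reads as follows.

\begin{corollary}\label{dom-fields}
Let $L\supseteq C$ be a subfield with $k_L/k_C$ regular and $\Gamma_L/\Gamma_C$ torsion free; if $C$ is real closed, $L$ may be any subfield containing it. Then $\tp(L/C)$ is dominated by the value group and residue field, and by the $k$-internal sorts over the value group.
\end{corollary}

\begin{proof}
If $B$ is as in Definition~\ref{domination}~i), then $(L,B)$ satisfies (H1), by torsion freeness and Fact~\ref{lang}~i). If $B$ is as in Definition~\ref{domination}~ii), then $(L,B)$ satisfies (H2). Apply Theorem~\ref{fields}, with $\sigma'$ the identity.
\end{proof}

\section{Geometric sorts and other imaginaries}

To apply Theorem~\ref{amalgam} to a set $A$ of imaginaries, we need a field $L$ with $A\subseteq\dcl(L)$. We make no attempt to keep $L$ small. Any choice works once it has been moved into general position over $A$.

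\subsection{Invariant resolutions}

\begin{definition}
Let $A,D\subseteq\R^{\eq}$ and $N\prec\R$. We say that $D$ is \emph{$A$-invariant over $N$} if any two finite tuples from $N^{\eq}$ with the same type over $A$ have the same type over $AD$.
\end{definition}

The following consequence of weak o-minimality is well known.

\begin{lemma}\label{invariant}
For any $A\subseteq\R^{\eq}$, any $N\prec\R$ and any possibly infinite tuple $a$ from $\R$, some realization of $\tp(a/A)$ is $A$-invariant over $N$.
\end{lemma}

\begin{proof}
Suppose first that $a$ is a single element, and let $P$ be the set of realizations of $\tp(a/A)$. By Fact~\ref{rcvf}~ii), each definable subset of $\R$ contains or avoids some nonempty initial segment of $P$. The sets which contain such a segment form a complete global type. It extends $\tp(a/A)$ and is preserved by all automorphisms fixing $A$. Any realization of its restriction to $AN$ is as required.

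For a longer tuple, treat the coordinates one at a time, adding each to $A$ once it has been placed. Limit stages cause no difficulty, as types and invariance depend only on finite subtuples.
\end{proof}

Suppose that $A\supseteq C$. Every imaginary is the class of a tuple from $\R$, so there is a subfield $L\supseteq C$ with $A\subseteq\dcl(L)$. By the lemma we can take $L$ to be $A$-invariant over $N$. We then call $L$ an \emph{invariant resolution} of $A$ over $N$.

\begin{lemma}\label{transfer}
Let $A\subseteq D$ be definably closed, and let $N\prec\R$ be $|A|^+$-saturated with $A\subseteq N^{\eq}$. If $D$ is $A$-invariant over $N$, then $D\cap N^{\eq}=A$, and $\gr(D)$, $\gr(N)$ are linearly disjoint over $\gr(A)$.
\end{lemma}

\begin{proof}
Suppose that a finite tuple $h$ is the only solution in $N^{\eq}$ of a formula over $D$. By invariance it is the only realization of $\tp(h/A)$ in $N^{\eq}$, so by saturation it lies in $A$. This gives the first assertion.

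If the second fails, take $x_0,\dots,x_n\in\RV^D$ linearly independent over $\gr(A)$ but not over $\gr(N)$, with $n$ least. Passing to a homogeneous component gives $x_0=\sum_{i\ge1}h_ix_i$ with $h_i\in\RV^N$ and $v(h_ix_i)=v(x_0)$. By the minimality of $n$, these conditions determine the $h_i$. So the $h_i$ lie in $A$, a contradiction.
\end{proof}

\subsection{Domination for imaginaries}

\begin{theorem}\label{sorted}
Let $A\supseteq C$ be a definably closed subset of $\R^{\eq}$, let $M\supseteq C$ be a subfield, and let $\sigma$ be an automorphism of $\R$. Suppose that either
\begin{enumerate}[i)]
\item $(A,M)$ satisfies \textup{(H1)} and $\sigma$ fixes $Ck_M\Gamma_M$; or
\item $(A,M)$ satisfies \textup{(H2)} and $\sigma$ fixes $C\Gamma_A\RV^M_{\Gamma_A}$.
\end{enumerate}
Then some automorphism agrees with $\sigma$ on $A$ and fixes $M$.
\end{theorem}

\begin{proof}
Put $\tau=\sigma^{-1}$. Take an $|A|^+$-saturated $N\prec\R$ such that $N^{\eq}$ contains $A$, $M$ and $\tau(M)$, and let $L$ be an invariant resolution of $A$ over $N$. Lemma~\ref{transfer} applies to $D=\dcl(L)$. Together with Proposition~\ref{disjoint} and Fact~\ref{lang}~ii), it shows that $\gr(L)$ and $\gr(M)$ are linearly disjoint over $\gr(C)$.

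We check a) and b) of Theorem~\ref{amalgam}. Let $m\in M^\times$. As $\tau$ fixes $\Gamma_M$ or $\Gamma_A$, the values $v(m)$ and $v(\tau m)$ compare in the same way with each element of $\Gamma_A$. By Fact~\ref{rcvf}~iii) they have the same type over $A$, and so by invariance over $L$. This gives a). If $v(m)\in\Gamma_L$, then $v(m)\in D\cap N^{\eq}=A$, so $\rv(m)\in\RV^M_{\Gamma_A}$. This set is fixed by $\tau$; in case i) that is because it equals $\RV^C\cdot k_M^\times$. This gives b).

Thus some automorphism $\theta$ fixes $L$, hence $A$, and agrees with $\tau$ on $M$. Now take $\sigma\theta$.
\end{proof}

\begin{corollary}\label{dom-sorted}
Let $C$ be maximal and real closed, and let $A=\dcl(Ce)$ for a tuple $e$ of any length from $\R^{\eq}$, for instance from the geometric sorts. Then $\tp(A/C)$ is dominated by the value group and residue field, and by the $k$-internal sorts over the value group.
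\end{corollary}

\begin{proof}
As $C$ is real closed, $k_A/k_C$ is regular and $\Gamma_A/\Gamma_C$ is torsion free. Argue as for Corollary~\ref{dom-fields}, using Theorem~\ref{sorted}.
\end{proof}

The wording of \cite[Theorem 4.6]{EHM} asks only that $C$ be maximal. Its proof, however, applies \cite[Corollary 2.11]{EHM} to a real closed extension of $C$. The regularity and torsion hypotheses of that corollary then force the maximal field $C$ to be real closed. Without this condition both conclusions can fail.

\begin{example}\label{example}
Let $C=\bR((t))\subseteq M=\bR((t^{\bQ}))\prec\R$ and $a=\sum_{n\ge2}t^{1-1/n}$. Let $e$ code the lattice $\V\cdot(1,a)+\V\cdot(0,t^2)$, and put $A=\dcl(Ce)\subseteq M^{\eq}$. Since $\RV^M\subseteq\dcl(C)$, the field $B=M$ satisfies both independence conditions of Definition~\ref{domination}. Either form of domination would thus give $\tp(e/C)\vdash\tp(e/M)$, and so $e\in\dcl(C)$. But $v(a-c)<1$ for every complex Puiseux series $c$. By factoring, each nonzero polynomial over $C$ has the same leading term at $a$ and at $a+t$. So $a$ and $a+t$ are conjugate over $C$, although they give different lattices.
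\end{example}

\subsection{Imaginaries on both sides}\label{both}

The results listed in the introduction are now proved. The general definition of domination in \cite{EHM} also allows $B$ to contain imaginaries, so we add a reduction of that case to the case of a subfield. Only here do we use stable embeddedness and orthogonality, in the form of a standard consequence of \cite[Theorem 4.1]{P}.

\begin{fact}\label{products}
A definable subset of $k^m\times\Gamma^n$ is a finite union of products of a semialgebraic subset of $k^m$ and a semilinear subset of $\Gamma^n$.
\end{fact}

\begin{lemma}\label{embedded}
Let $B$ be definably closed. Let $S$ be either $k\cup\Gamma$, or $\RV_\Delta\cup\Delta$ for a subgroup $\Delta$ of $\Gamma_B$. An automorphism $\sigma$ fixing $S\cap B$ preserves the type over $B$ of every tuple from $S$.
\end{lemma}

\begin{proof}
The sorts $k$, $\Gamma$ and $\RV$ are linearly ordered, so $\acl$ and $\dcl$ agree on them. By Fact~\ref{products}, a $B$-definable $X\subseteq k^m\times\Gamma^n$ has finitely many distinct fibers over $k^m$. These fibers are semilinear and so are coded in $\Gamma$. The sets over which they occur are semialgebraic and so are coded in $k$. The codes are algebraic over $B$, hence in $B$. This settles the first case.

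In the second case, let $r$ be a finite tuple from $\RV_\Delta$ and let $s\in\RV_\Delta\cap\dcl(Br)$. We claim that $s\in\dcl(\RV^B_\Delta\, r)$. Take a $|B|^+$-saturated $N\prec\R$ with $B\subseteq N^{\eq}$. By Lemma~\ref{invariant} we may assume that $r$ is $B$-invariant over $N$. Division by elements of $\RV^N$ takes $r$ and $s$ into $k$, so $s$ is algebraic over $\gr(N)[r]$ by Fact~\ref{products}. By Lemma~\ref{transfer}, $s$ is algebraic over $\gr(B)[r]$. A homogeneous relation witnessing this has its coefficients in $\RV^B_\Delta$ after division by one of them. The claim follows.

Now induct on the length of the tuple. If $\sigma$ preserves $\tp(r/B)$, we may compose it with an automorphism over $B$ and assume that it fixes $r$. By the claim it then fixes $S\cap\dcl(Br)$. For $\delta\in\Delta$, the fiber $G_\delta$ is definably order isomorphic to $k$, and so is o-minimal. The type over $Br$ of one of its elements is therefore given by its position among the $Br$-definable points of $G_\delta$, which $\sigma$ preserves.
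\end{proof}

\begin{proposition}
Corollaries~\ref{dom-fields} and~\ref{dom-sorted} remain true if $B$ ranges over all substructures in Definition~\ref{domination}.
\end{proposition}

\begin{proof}
Write $A$ for the extension of $C$ in either corollary, and let $B$ be definably closed and as in Definition~\ref{domination}~i) or~ii). As before, $(A,B)$ satisfies (H1) or (H2). Let $S$ be $k\cup\Gamma$ or $\RV_{\Gamma_A}\cup\Gamma_A$ accordingly. Let $M$ be an invariant resolution of $B$ over a $|B|^+$-saturated model containing $A$ and $B$. As in Theorem~\ref{sorted}, $\gr(A)$ and $\gr(M)$ are linearly disjoint over $\gr(C)$, and $\Gamma_A\cap\Gamma_M\subseteq\Gamma_B$. So $(A,M)$ inherits (H1) or, by Lemma~\ref{acl}, (H2).

Let $\sigma$ fix $C$ and $S\cap B$. By Lemma~\ref{embedded} there is an automorphism $\rho$ fixing $B$ such that $\rho\sigma$ fixes $S\cap\dcl(M)$. Theorem~\ref{fields} or~\ref{sorted} gives $\theta$ which agrees with $\rho\sigma$ on $A$ and fixes $M$. Then $\rho^{-1}\theta$ agrees with $\sigma$ on $A$ and fixes $B$.
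\end{proof}

\end{document}
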